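\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bempty}{\boldsymbol\emptyset}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\Up}{U_p(\widehat{\mathfrak{sl}}_l)}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\interv}[2]{[\![#1;#2]\!]}
\newcommand{\fini}{\hfill$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Stabilization of canonical bases of higher-level\\
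$q$-deformed Fock spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yvonne's theorem that the canonical bases of
higher-level $q$-deformed Fock spaces stabilize for dominant multi-charges.
The proof also yields the dominance bound that he conjectured.
\end{abstract}

\section{Introduction}

Jimbo, Misra, Miwa and Okado \cite{JMMO} attached to each multi-charge
$\bs=(s_1,\ldots,s_l)\in\mZ^l$ a representation $\Fq[\bs]$ of $\Uq$, whose
standard basis is indexed by $l$-multi-partitions. Extending the level-one
construction of \cite{LT}, Uglov \cite{U} defined two canonical bases of
$\Fq[\bs]$. Their transition matrices depend on $\bs$ itself, and not only on
its residues modulo $n$.

Yvonne \cite{Y2} proved that on a given weight subspace only the residues
matter once $s_1\gg\cdots\gg s_l$. This supported his conjecture on cyclotomic
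Schur algebras \cite{Y1}, and it is used in \cite{BK,F} to define an involution
by passing to a limit of Uglov's Fock spaces. The transition matrices have
since been interpreted as decomposition matrices of rational Cherednik
algebras \cite{RSVV,Lo,W}. Those results offer another approach to
stabilization, but they are much deeper and we do not use them.

We give elementary proofs of the three comparison theorems of \cite{Y2}.
\begin{enumerate}
\item Theorem \ref{thm1} compares the two weight subspaces at the ends of an
$\alpha_i$-string in one Fock space. It is \cite[Thm.~3.9]{Y2}. The case $l=1$
is due to Leclerc and Miyachi \cite{LM}, and the bijection involved goes back
to Scopes \cite{S}.
\item Theorem \ref{thm2} compares two multi-charges related by a simple
reflection. It is \cite[Thm.~4.4]{Y2}, with the bijection made explicit: it
exchanges two components of a multi-partition.
\item Theorem \ref{thm3} is the stabilization theorem \cite[Thm.~5.2]{Y2}, in a
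sharper form. The matrices are equal without any reindexing. Moreover, for
multi-partitions of size $m$ it suffices that the gaps $s_b-s_{b+1}$ be at least
$m$, as conjectured in \cite[Rem.~5.3]{Y2}.
\end{enumerate}

The plan of moving the multi-charge by reflections of the level-rank dual
algebra is Yvonne's. We simplify each of its steps. The crystal bases, bilinear
form and upper global bases of \cite[Sect.~3]{Y2} are replaced by the
observation that a divided power commutes with the involution (Lemma
\ref{transport}). The weight computation of \cite[Sect.~4.2]{Y2} is replaced by
a look at one row and one column (Lemma \ref{nested}). Finally, the study of
lattice paths in cones, which occupies \cite[Sect.~5.3]{Y2}, disappears: we go
from one multi-charge to the other by sorting a single affine permutation.

The tools themselves are familiar. Transporting canonical bases by their
uniqueness property is a standard device, see for instance \cite{JM}. The
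description of level-rank duality by beta-sets is due to Uglov, see also
\cite{G}; close relatives of Lemma \ref{dictionary} and of the count in Lemma
\ref{nested} appear in \cite[Sect.~2.5]{CT}. For affine permutations and their
inversions, see \cite[Sect.~8.3]{BB}. No result of \cite{Y2} is used in our
proofs.

\medskip
\noindent\emph{Notation.} We write $\interv ab$ for $[a,b]\cap\mZ$. We fix
$s\in\mZ$, and $\mZ^r(s)$ denotes the set of $r$-tuples of integers with sum $s$.
We also fix integers $n,l\ge2$, so that both quantum algebras below are defined.
(For $l=1$ there is only one multi-charge, so only Theorem \ref{thm1} has
content, and its proof applies unchanged.) The letter $\epsilon$ stands for
either of the signs $\pm1$.

\section{Fock spaces and their canonical bases}

This section collects the definitions and the facts that we take from
\cite[Sect.~2 and 4]{U}. Our conventions agree with those of \cite{Y2}.

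\subsection{Multi-partitions and beta-sets}

The \emph{beta-set} of a partition $\lambda$ with charge $t\in\mZ$ is
\[
B(\lambda,t):=\{\lambda_j+t+1-j\mid j\ge1\}.
\]
Every subset of $\mZ$ that is bounded above and contains all sufficiently small
integers has this form for a unique pair $(\lambda,t)$. If
$B(\lambda',t')\subset B(\lambda,t)$, the difference of these sets has $t-t'$
elements.

Let $\bl=(\lambda^{(1)},\ldots,\lambda^{(r)})$ be a multi-partition with
multi-charge $(s_1,\ldots,s_r)$. The node in row $j$ and column $j'$ of the
$b$-th component has \emph{content} $s_b+j'-j$. Adding a node of content $x$ to
this component replaces $x$ by $x+1$ in its beta-set. Nodes are compared first
by content and then by the index $b$. Given a modulus, an \emph{$i$-node} is a
node whose content is congruent to $i$. The modulus will be $n$ for
$l$-multi-partitions and $l$ for $n$-multi-partitions.

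\subsection{The space $\Lambda^s$ and its two indexations}

The $\mQ(q)$-vector space $\Lambda^s$ has a \emph{standard basis} indexed by the
beta-sets $K$ of charge $s$. For $d\in\interv1l$ and $c\in\interv1n$, put
\begin{equation}\label{uglovmap}
\begin{split}
B_d&:=\{c+nm\mid c\in\interv1n,\ m\in\mZ,\ c+n(d-1)+nlm\in K\},\\
\dot B_c&:=\{d+lm\mid d\in\interv1l,\ m\in\mZ,\ c+n(d-1)+nlm\in K\}.
\end{split}
\end{equation}
The $B_d$ are the beta-sets of an $l$-multi-partition $\bl$ with multi-charge
$\bs\in\mZ^l(s)$. The $\dot B_c$ are those of an $n$-multi-partition $\dot\bl$
with multi-charge $\dot\bs\in\mZ^n(s)$. Both $K\mapsto(\bl,\bs)$ and
$K\mapsto(\dot\bl,\dot\bs)$ are bijections, and the basis vector indexed by $K$
is written $|\bl,\bs\rangle=|\dot\bl,\dot\bs\rangle^\bullet$.

The algebras $\Uq$ and $\Up$, where $p:=-q^{-1}$, act on $\Lambda^s$. The
generator $f_i$ of $\Uq$ $(0\le i\le n-1)$ acts by
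\begin{equation}\label{action}
f_i.|\bl,\bs\rangle=\sum_\gamma q^{A(\gamma)-R(\gamma)}\,
|\bl\cup\gamma,\bs\rangle .
\end{equation}
Here $\gamma$ runs over the addable $i$-nodes of $\bl$, and $A(\gamma)$,
$R(\gamma)$ count the addable and the removable $i$-nodes of $\bl$ greater than
$\gamma$. The generator $\dot f_i$ of $\Up$ $(0\le i\le l-1)$ acts by the same
formula in the indexation $|\dot\bl,\dot\bs\rangle^\bullet$, with $p$ in place
of $q$.

The \emph{Fock space} $\Fq[\bs]$ is the span of the vectors $|\bl,\bs\rangle$
with $\bs$ fixed. Let $\alpha_0,\ldots,\alpha_{n-1}$ be the simple roots of
$\Uq$. For $\beta=\sum_iN_i\alpha_i$ with $N_i\in\mN$, let $\Pi(\bs;\beta)$ be
the set of $l$-multi-partitions having exactly $N_i$ $i$-nodes for each $i$. It
depends on $\bs$ only through its residues modulo $n$. The space
\[
\Fq[\bs]_\beta:=\bigoplus_{\bl\in\Pi(\bs;\beta)}\mQ(q)\,|\bl,\bs\rangle
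\]
is the weight subspace of $\Fq[\bs]$ of weight
$w=\wt(|\bempty,\bs\rangle)-\beta$. For $\bl\in\Pi(\bs;\beta)$, the integer
$(w,\alpha_i)$ is the number of addable $i$-nodes of $\bl$ minus the number of
removable ones.

\subsection{The involution and the canonical bases}

Let $\mathcal L^\epsilon$ be the $\mZ[q^\epsilon]$-span of the standard basis of
$\Lambda^s$. Uglov defines an involution $v\mapsto\overline v$ of $\Lambda^s$,
semilinear with respect to $q\mapsto q^{-1}$. We need only the following
properties of it.

\begin{thm}[{\cite[Sect.~4]{U}}]\label{uglov}\
\begin{itemize}
\item[\rm(i)] The involution commutes with all the operators $f_i$ and
$\dot f_j$.
\item[\rm(ii)] For each standard basis vector $v$, the set
$v+q^\epsilon\mathcal L^\epsilon$ contains exactly one vector $G^\epsilon(v)$
fixed by the involution. If $v\in\Fq[\bs]_\beta$, then
$G^\epsilon(v)\in\Fq[\bs]_\beta$.
\end{itemize}
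\end{thm}

Part (i) is in \cite[Prop.~4.12]{U}. Part (ii) is the usual consequence of the
fact that the involution is unitriangular and preserves each $\Fq[\bs]_\beta$.
The vectors $G^\epsilon(v)$ form the \emph{canonical bases}, and the
\emph{transition matrices} are defined by
\[
G^\epsilon(|\bmu,\bs\rangle)=\sum_{\bl\in\Pi(\bs;\beta)}
\Delta^\epsilon_{\bl,\bmu;\,\bs}(q)\,|\bl,\bs\rangle
\qquad(\bmu\in\Pi(\bs;\beta)).
\]

\section{Comparison of canonical bases inside one Fock space}

\subsection{Adding all the $i$-nodes}

The following lemma is the only algebraic step of the paper.

\begin{lemma}\label{transport}
Let $X$ be the standard basis of $\Fq[\bs]_\beta$, and choose one of the two
indexations of $\Lambda^s$. Assume that in this indexation every $v\in X$ has no
removable $i$-node and exactly $k$ addable $i$-nodes. Let $v'$ be obtained from
$v$ by adding these $k$ nodes. Then for all $u,v\in X$, the coefficient of $u'$
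in $G^\epsilon(v')$ equals the coefficient of $u$ in $G^\epsilon(v)$.
\end{lemma}

\begin{proof}
Let $(f,z)$ be $(f_i,q)$ or $(\dot f_i,p)$, according to the indexation. In both
cases $\overline z=z^{-1}$. Two $i$-nodes are never adjacent, so adding an
$i$-node makes it removable and does not affect whether any other $i$-node is
addable or removable. Thus $f^k.v$ is a sum over the $k!$ orders in which the
nodes can be added. By \eqref{action}, a pair of nodes $\gamma<\gamma'$
contributes a factor $z$ if $\gamma$ is added before $\gamma'$, and $z^{-1}$
otherwise. Hence
\[
f^k.v=c_k\,v',\qquad\text{where}\quad
c_k:=\sum_{\pi\in\mathfrak S_k}z^{\binom k2-2\operatorname{inv}(\pi)}.
\]
The scalar $c_k$ is nonzero. It is fixed by the involution, because reversing an
order changes the sign of the exponent. So the divided power
$f^{(k)}:=f^k/c_k$ commutes with the involution and sends each $u\in X$ to $u'$.

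It follows that $f^{(k)}.G^\epsilon(v)$ is fixed by the involution and lies in
$v'+q^\epsilon\mathcal L^\epsilon$. By Theorem \ref{uglov}~(ii), it equals
$G^\epsilon(v')$. The map $u\mapsto u'$ is injective, since $u$ is recovered by
removing all the removable $i$-nodes of $u'$. We conclude by comparing
coefficients.
\end{proof}

\subsection{The first comparison theorem}

\begin{thm}\label{thm1}
Let $w=\wt(|\bempty,\bs\rangle)-\beta$ be a weight of $\Fq[\bs]$ such that
$w+\alpha_i$ is not a weight, and put $k:=(w,\alpha_i)$. Then adding all the
addable $i$-nodes defines a bijection
$\sigma_i:\Pi(\bs;\beta)\to\Pi(\bs;\beta+k\alpha_i)$, and
\[
\Delta^\epsilon_{\sigma_i(\bl),\sigma_i(\bmu);\,\bs}(q)
=\Delta^\epsilon_{\bl,\bmu;\,\bs}(q)\qquad(\bl,\bmu\in\Pi(\bs;\beta)).
\]
\end{thm}

\begin{proof}
An element of $\Pi(\bs;\beta)$ has no removable $i$-node, so it has $k$ addable
ones. Lemma \ref{transport} and its proof give the equality and the injectivity
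of $\sigma_i$. An element of $\Pi(\bs;\beta+k\alpha_i)$ has $k$ more removable
than addable $i$-nodes. It has at most $k$ removable ones, for removing $k+1$
would produce the weight $w+\alpha_i$. So it has exactly $k$ removable and no
addable $i$-nodes, and removing these $k$ nodes gives a preimage.
\end{proof}

\begin{remark}\label{crystal}
In \cite{Y2}, the map $\sigma_i$ is defined by reflecting the $i$-chains of the
crystal graph, which here means following $k$ arrows. Each arrow adds an
$i$-node and only $k$ such nodes are available, so the two definitions agree.
\fini
\end{remark}

\section{Comparison of canonical bases under a reflection of the multi-charge}

\subsection{The action of the affine symmetric group}

Extend $(\bl,\bs)$ to all indices $b\in\mZ$ by setting
\[
\lambda^{(b+l)}:=\lambda^{(b)},\qquad s_{b+l}:=s_b-n .
\]
The beta-sets $B_b:=B(\lambda^{(b)},s_b)$ then satisfy $B_{b+l}=B_b-n$.

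Let $\dot W_l$ be the group of bijections $\sigma:\mZ\to\mZ$ such that
$\sigma(b+l)=\sigma(b)+l$ for all $b$ and $\sum_{b=1}^l(\sigma(b)-b)=0$. For
$i\in\interv0{l-1}$, the simple reflection $\dot\sigma_i\in\dot W_l$ exchanges
$b$ and $b+1$ for every $b\equiv i\pmod l$. The group $\dot W_l$ acts on
multi-partitions and on $\mZ^l(s)$ by permuting the indices:
\[
(\sigma.\bl)^{(\sigma(b))}:=\lambda^{(b)},\qquad
(\sigma.\bs)_{\sigma(b)}:=s_b .
\]
Each component keeps its charge modulo $n$, so $\sigma$ induces a bijection
$\Pi(\bs;\beta)\to\Pi(\sigma.\bs;\beta)$.

\begin{lemma}\label{dictionary}
Let $|\bl,\bs\rangle=|\dot\bl,\dot\bs\rangle^\bullet$ and
$i\in\interv0{l-1}$. Then $\dot\bl$ has no removable $i$-node if and only if
$B_{i+1}\subset B_i$. In this case $\dot\bl$ has $s_i-s_{i+1}$ addable $i$-nodes,
and adding all of them gives the vector
$|\dot\sigma_i.\bl,\dot\sigma_i.\bs\rangle$.
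\end{lemma}

\begin{proof}
By \eqref{uglovmap} and the relation $B_{b+l}=B_b-n$, we have
\[
b\in\dot B_c\iff c\in B_b\qquad(c\in\interv1n,\ b\in\mZ).
\]
An addable $i$-node of $\dot\bl$ is a pair $(c,b)$ with $b=i+lm$,
$b\in\dot B_c$ and $b+1\notin\dot B_c$. The last two conditions say that
$x:=c+nm$ lies in $B_i\setminus B_{i+1}$, and adding the node moves $x$ from
$B_i$ to $B_{i+1}$. In the same way, the removable $i$-nodes correspond to the
elements of $B_{i+1}\setminus B_i$. If $B_{i+1}\subset B_i$, then
$B_i\setminus B_{i+1}$ has $s_i-s_{i+1}$ elements, and moving all of them
exchanges $B_i$ and $B_{i+1}$.
\end{proof}

\begin{example}
Let $n=2$, $l=3$, $\bs=(0,2,-1)$ and $\bl=(\emptyset,(2),\emptyset)$, as in
\cite[Ex.~4.3]{Y2}. Then $\dot\bl=((1),(5))$ and $\dot\bs=(1,0)$. We have
$B_3\subset B_2$ and $B_2\setminus B_3=\{4,1,0\}$. Adding the three corresponding
$2$-nodes to $\dot\bl$ gives $((2),(6,1))$. In the other indexation, this is
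$(\emptyset,\emptyset,(2))$ with multi-charge $(0,-1,2)$. \fini
\end{example}

\subsection{The second comparison theorem}

\begin{thm}\label{thm2}
Let $i\in\interv0{l-1}$, and assume that $B_{i+1}\subset B_i$ for every element
of $\Pi(\bs;\beta)$. Then
\begin{equation}\label{reflection}
\Delta^\epsilon_{\dot\sigma_i.\bl,\,\dot\sigma_i.\bmu;\,\dot\sigma_i.\bs}(q)
=\Delta^\epsilon_{\bl,\bmu;\,\bs}(q)\qquad(\bl,\bmu\in\Pi(\bs;\beta)).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{dictionary}, we may apply Lemma \ref{transport} in the dotted
indexation with $k=s_i-s_{i+1}$.
\end{proof}

\begin{remark}
The hypothesis in \cite[Thm.~4.4]{Y2} is that $\dot w+\dot\alpha_i$ is not a
weight of the dual Fock space containing $\Fq[\bs]_\beta$, where $\dot w$ is the
weight of this subspace for $\Up$. Then no $\dot\bl$ has a removable $i$-node, so
our hypothesis holds by Lemma \ref{dictionary}. The two bijections agree by the
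argument of Remark \ref{crystal}. \fini
\end{remark}

\subsection{A numerical condition}

For $\beta=\sum_jN_j\alpha_j$, put
\[
|\beta|:=N_0+\cdots+N_{n-1},\qquad
N(\beta):=\min\bigl\{\,|\beta|,\ n\min_jN_j+n-1\,\bigr\}.
\]

\begin{lemma}\label{nested}
If $s_i-s_{i+1}\ge N(\beta)$, then $B_{i+1}\subset B_i$ for every
$\bl\in\Pi(\bs;\beta)$.
\end{lemma}

\begin{proof}
Suppose that $x\in B_{i+1}\setminus B_i$. Since $x\in B_{i+1}$, we have
$x\le s_{i+1}+\lambda^{(i+1)}_1$, so every integer of $\interv{s_{i+1}}{x-1}$ is
the content of a node in the first row of $\lambda^{(i+1)}$. Since $x\notin B_i$,
we have $x>s_i-h$, where $h$ is the number of rows of $\lambda^{(i)}$. So every
integer of $\interv x{s_i}$ is the content of a node in the first column of
$\lambda^{(i)}$.

These two intervals, either of which may be empty, cover
$\interv{s_{i+1}}{s_i}$. Therefore $\bl$ has $N(\beta)+1$ distinct nodes whose
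residues modulo $n$ are consecutive. If $N(\beta)=|\beta|$, this is more nodes
than $\bl$ has. If $N(\beta)+1=n(N_j+1)$, then $N_j+1$ of these nodes are
$j$-nodes. Both cases are impossible.
\end{proof}

In particular, the gap $|\beta|$ suffices, as conjectured in
\cite[Rem.~4.9]{Y2}.

\begin{cor}\label{step}
If $|s_i-s_{i+1}|\ge N(\beta)$, then \eqref{reflection} holds.
\end{cor}

\begin{proof}
The statement is symmetric in $\bs$ and $\dot\sigma_i.\bs$, so we may assume that
$s_i\ge s_{i+1}$. Now apply Lemma \ref{nested} and Theorem \ref{thm2}.
\end{proof}

\section{Comparison of canonical bases for dominant multi-charges}

\begin{definition}
For $N\in\mN$, a multi-charge $\bs$ is \emph{$N$-dominant} if
$s_b-s_{b+1}\ge N$ for all $b\in\interv1{l-1}$. \fini
\end{definition}

\subsection{The third comparison theorem}

\begin{thm}\label{thm3}
Let $\bs,\bt\in\mZ^l(s)$ be $N(\beta)$-dominant multi-charges such that
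$s_b\equiv t_b\pmod n$ for all $b$. Then for all
$\bl,\bmu\in\Pi(\bs;\beta)=\Pi(\bt;\beta)$ and $\epsilon=\pm1$, we have
\[
\Delta^\epsilon_{\bl,\bmu;\,\bt}(q)=\Delta^\epsilon_{\bl,\bmu;\,\bs}(q).
\]
\end{thm}

\begin{remark}
In \cite[Thm.~5.2]{Y2} one fixes a weight $w=\wt(|\bempty,\br\rangle)-\beta$ of
a Fock space $\Fq[\br]$ with $\bs,\bt\in\dot W_l.\br$. The subspaces compared
there are $\Fq[\bs]_\beta$ and $\Fq[\bt]_\beta$. The assertion is that their
matrices agree up to reindexing when $\bs$ and $\bt$ are $N$-dominant, for some
$N$ depending only on $n$, $l$ and $N_0$. The explicit value given is
$N=nN_0+n(l^2+l+3)$. Theorem \ref{thm3} shows that one can take $N=nN_0+n-1$. It
also shows that one can take $N=|\beta|$, which is the conjecture of
\cite[Rem.~5.3]{Y2}. \fini
\end{remark}

\begin{example}
Let $n=3$, $l=2$ and $\beta=\alpha_0+\alpha_1+\alpha_2$, so that $N(\beta)=3$.
The multi-charges $(3k+1,-3k)$ with $k\ge1$ all give the same matrices, as was
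observed by computation in \cite[Ex.~5.4]{Y2}. For $k=1$ and $k=2$, the proof
below uses the path
\[
(4,-3)\xrightarrow{\ \dot\sigma_1\ }(-3,4)
\xrightarrow{\ \dot\sigma_0\ }(7,-6),
\]
on which the two gaps are $7$ and $10$. \fini
\end{example}

An \emph{inversion} of $\sigma\in\dot W_l$ is a pair of integers $(a,b)$ with
$a<b$ and $\sigma(a)>\sigma(b)$. We deduce Theorem \ref{thm3} from the following
extension of Corollary \ref{step}.

\begin{prop}\label{sorting}
Let $\sigma\in\dot W_l$ and $\bs\in\mZ^l(s)$. Assume that
$|s_a-s_b|\ge N(\beta)$ for every inversion $(a,b)$ of $\sigma$. Then
\[
\Delta^\epsilon_{\sigma.\bl,\,\sigma.\bmu;\,\sigma.\bs}(q)
=\Delta^\epsilon_{\bl,\bmu;\,\bs}(q)\qquad(\bl,\bmu\in\Pi(\bs;\beta)).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3} from Proposition \ref{sorting}]
Put $\nu_b:=(t_b-s_b)/n$ for $b\in\mZ$. This sequence of integers has period $l$
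and $\nu_1+\cdots+\nu_l=0$, so $\tau(b):=b+l\nu_b$ defines an element
$\tau\in\dot W_l$. It fixes every multi-partition, and $\tau.\bs=\bt$.

By periodicity, it is enough to consider the inversions of $\tau$ of the form
$(a,b+kl)$ with $a,b\in\interv1l$. For such an inversion we have
\[
0<b-a+kl<l(\nu_a-\nu_b).
\]
This forces $a\ne b$ and, since $|b-a|<l$, also $0\le k\le\nu_a-\nu_b$. Therefore
the number $s_a-s_{b+kl}=s_a-s_b+kn$ satisfies
\[
s_a-s_b\ \le\ s_a-s_{b+kl}\ \le\ t_a-t_b .
\]
By dominance, the two outer terms are both $\ge N(\beta)$ if $a<b$, and both
$\le-N(\beta)$ if $a>b$. In either case $|s_a-s_{b+kl}|\ge N(\beta)$, so
Proposition \ref{sorting} applies to $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{sorting}}

We count inversions up to the translation $(a,b)\mapsto(a+l,b+l)$. Their number
is finite because $\sigma(b)-b$ is bounded, and we argue by induction on it. If
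$\sigma$ is increasing, then it is a shift of $\mZ$, hence the identity, and
there is nothing to prove.

Otherwise, some pair $(i,i+1)$ with $i\in\interv0{l-1}$ is an inversion of
$\sigma$. Then $|s_i-s_{i+1}|\ge N(\beta)$, so \eqref{reflection} holds by
Corollary \ref{step}. Put $\sigma':=\sigma\dot\sigma_i$ and
$\bs':=\dot\sigma_i.\bs$. The only inversions of $\dot\sigma_i$ are the
translates of $(i,i+1)$. So the inversions of $\sigma'$ are the pairs
$(\dot\sigma_i(a),\dot\sigma_i(b))$, where $(a,b)$ is an inversion of $\sigma$
other than these translates. Since $s'_{\dot\sigma_i(a)}=s_a$ for all $a$, the
pair $(\sigma',\bs')$ satisfies the hypothesis, with one inversion fewer. As
$\sigma=\sigma'\dot\sigma_i$, the induction hypothesis and \eqref{reflection}
give
\[
\Delta^\epsilon_{\sigma.\bl,\,\sigma.\bmu;\,\sigma.\bs}(q)
=\Delta^\epsilon_{\dot\sigma_i.\bl,\,\dot\sigma_i.\bmu;\,\bs'}(q)
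=\Delta^\epsilon_{\bl,\bmu;\,\bs}(q).
\]
This completes the proof. \qed

\begin{thebibliography}{JMMO}

\bibitem[BB]{BB} \textsc{A. Bj\"orner, F. Brenti}, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Math. \textbf{231}, Springer, 2005.

\bibitem[BK]{BK} \textsc{J. Brundan, A. Kleshchev}, \emph{Graded decomposition
numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009),
1883--1942.

\bibitem[CT]{CT} \textsc{J. Chuang, K. M. Tan}, \emph{Scopes equivalence for
blocks of Ariki-Koike algebras}, arXiv:2608.11568 (2026).

\bibitem[F]{F} \textsc{M. Fayers}, \emph{An LLT-type algorithm for computing
higher-level canonical bases}, J. Pure Appl. Algebra \textbf{214} (2010),
2186--2198.

\bibitem[G]{G} \textsc{T. Gerber}, \emph{Triple crystal action in Fock spaces},
Adv. Math. \textbf{329} (2018), 916--954.

\bibitem[JM]{JM} \textsc{G. James, A. Mathas}, \emph{Equating decomposition
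numbers for different primes}, J. Algebra \textbf{258} (2002), 599--614.

\bibitem[JMMO]{JMMO} \textsc{M. Jimbo, K. Misra, T. Miwa, M. Okado},
\emph{Combinatorics of representations of $\Uq$ at $q=0$}, Commun. Math. Phys.
\textbf{136} (1991), 543--566.

\bibitem[LM]{LM} \textsc{B. Leclerc, H. Miyachi}, \emph{Some closed formulas for
canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002), 290--312.

\bibitem[LT]{LT} \textsc{B. Leclerc, J.-Y. Thibon}, \emph{Canonical bases of
$q$-deformed Fock spaces}, Internat. Math. Res. Notices \textbf{9} (1996),
447--456.

\bibitem[Lo]{Lo} \textsc{I. Losev}, \emph{Proof of Varagnolo-Vasserot conjecture
on cyclotomic categories $\mathcal O$}, Selecta Math. \textbf{22} (2016),
631--668.

\bibitem[RSVV]{RSVV} \textsc{R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot},
\emph{Categorifications and cyclotomic rational double affine Hecke algebras},
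Invent. Math. \textbf{204} (2016), 671--786.

\bibitem[S]{S} \textsc{J. Scopes}, \emph{Cartan matrices and Morita equivalence
for blocks of the symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.

\bibitem[U]{U} \textsc{D. Uglov}, \emph{Canonical bases of higher-level
$q$-deformed Fock spaces and Kazhdan-Lusztig polynomials}, in Physical
Combinatorics, Progress in Math. \textbf{191}, Birkh\"auser, 2000;
arXiv:math/9905196.

\bibitem[W]{W} \textsc{B. Webster}, \emph{Rouquier's conjecture and diagrammatic
algebra}, Forum Math. Sigma \textbf{5} (2017), e27.

\bibitem[Y1]{Y1} \textsc{X. Yvonne}, \emph{A conjecture for $q$-decomposition
matrices of cyclotomic $v$-Schur algebras}, J. Algebra \textbf{304} (2006),
419--456.

\bibitem[Y2]{Y2} \textsc{X. Yvonne}, \emph{Canonical bases of higher-level
$q$-deformed Fock spaces}, J. Algebraic Combin. \textbf{26} (2007), 383--414.
Statement numbers refer to the June 2006 version, arXiv:math/0606212.

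\end{thebibliography}
\end{document}
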